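\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,indentfirst}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{{\cal N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\title{On the largest eigenvalues of white Wishart matrices:\\ a short proof by comparison with the GOE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n\times p$ matrix of independent $\cN(0,1)$ variables. \citet{ek} proved that the $k$ largest eigenvalues of $X'X$ have a joint Tracy-Widom limit when $n,p\to\infty$ and $n/p$ tends to $0$ or $\infty$.

We give a short proof, which treats all ratios $n/p$ at once. We couple $X'X$ with a GOE matrix of size about $np/(\sqrt n+\sqrt p)^2$, in such a way that the rescaled top eigenvalues of the two matrices nearly coincide. The comparison uses the tridiagonal models, a Taylor expansion of the $\chi$ density and the min-max principle. It involves neither special functions nor a limiting operator.
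\end{abstract}

\section{Introduction}
To decide whether the leading principal components of a data set carry a signal, one needs to know how large they would be for pure noise. So let $X$ be an $n\times p$ matrix with independent $\cN(0,1)$ entries, and let $l_1\geq l_2\geq\cdots$ be the eigenvalues of $X'X$. With $n_1=\max(n,p)-1$ and $p_1=\min(n,p)$, put
$$
\mu_{np}=(\sqrt{n_1}+\sqrt{p_1})^2\;,\qquad
\sigma_{np}=(\sqrt{n_1}+\sqrt{p_1})\left(\frac1{\sqrt{n_1}}+\frac1{\sqrt{p_1}}\right)^{1/3}.
$$
Let ${\cal W}^{(k)}$ be the joint Tracy-Widom law, that is, the limit law of the $k$ largest rescaled eigenvalues in the Gaussian Orthogonal Ensemble (GOE); see \textbf{A0}. For $k=1$ this is the usual Tracy-Widom law $W_1$.

When $n/p\to\gamma\in(0,\infty)$, \citet{imj} found that $(l_1-\mu_{np})/\sigma_{np}$ converges to $W_1$, and \citet{sosh02} obtained the joint limit. The main theorem of \citet{ek} gives the same conclusions when $n/p\to\infty$ or $n/p\to0$. The following statement contains all of these.

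\begin{theorem}[Johnstone, Soshnikov, El Karoui]\label{main}
Fix $k\geq 1$. If $\min(n,p)\to\infty$, with no condition on $n/p$, then
$$
\left(\frac{l_j-\mu_{np}}{\sigma_{np}}\right)_{1\leq j\leq k}\overset{\cal L}{\longrightarrow}{\cal W}^{(k)}\;.
$$
\end{theorem}

Our aim is a simple proof of Theorem~\ref{main}. Transposing $X$ leaves the nonzero $l_j$ unchanged, so we assume $n\geq p$ from now on. Define
$$
s=\sqrt n+\sqrt p\;,\qquad \nu=\frac{\sqrt{np}}{s}\;,\qquad N=\text{the largest even integer}\leq\nu^2\;,
$$
and note that
\begin{equation}\label{nu}
\frac1\nu=\frac1{\sqrt n}+\frac1{\sqrt p}\;,\qquad \frac{\sqrt p}{2}\leq\nu\leq\sqrt p\;,\qquad s^2=n+p+2\nu s\;.
\end{equation}
We write $\lambda_j(T)$ for the $j$-th largest eigenvalue of a symmetric matrix $T$, and $G_N$ for a GOE matrix of size $N$. We shall prove a comparison that holds in finite dimensions.

\begin{theorem}\label{coupling}
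Fix $k\geq1$. There are constants $C$ and $p_0$, depending only on $k$, with the following property. For all $n\geq p\geq p_0$, the spectra of $X'X$ and $G_N$ can be coupled so that, with probability at least $1-Cp^{-1/4}\log p$,
$$
\max_{j\leq k}\left|\frac{l_j-s^2}{sN^{-1/6}}-N^{1/6}\bigl(\lambda_j(G_N)-2\sqrt N\bigr)\right|\leq C\,\frac{(\log p)^3}{p^{1/12}}\;.
$$
\end{theorem}

\subsection{Scope and Organization}
The only result from random matrix theory used for Theorem~\ref{coupling} is the Householder reduction of a Gaussian matrix. To pass to Theorem~\ref{main} we add the GOE limit theorem, which defines ${\cal W}^{(k)}$ and which we do not reprove. No asymptotic result on Wishart matrices or Laguerre polynomials is used. The rate in Theorem~\ref{coupling} is not meant to be sharp: when $n/p\to\gamma\in(0,\infty)$, \citet{ma} obtains an error of order $p^{-2/3}$ for the distribution function of $l_1$.

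Section 2 describes earlier proofs and what we borrow from them. Section 3 explains the plan and derives Theorem~\ref{main} from Theorem~\ref{coupling}, which is proved in Section 4. The appendices state the two quoted results and prove an elementary estimate on $\chi$ variables.

\section{Outline of earlier proofs}
\citet{ek} follows \citet{imj} in expressing the law of $l_1$ through a Fredholm determinant. He controls its kernel by uniform expansions of Whittaker functions, and treats the complex case before the real one. \citet{peche} covers the same regime, for more general entries, by the method of high moments.

The simplest proof we know of, and the closest to ours, is that of \citet[Theorem 1.4]{rrv}. Following a proposal of \citet{es}, they show that the tridiagonal models converge to the stochastic Airy operator. They have to construct this operator and its variational theory, prove a functional central limit theorem for the entries, bound the increments of their partial sums, and run a compactness argument for the eigenvectors. This gives much more than Theorem~\ref{main}, including the limit for all $\beta$-ensembles. To recognize the limit as $W_1$, they too appeal to the GOE theorem. For recent couplings of tridiagonal models with the limiting operator, see \citet{lvx} and \citet{kwak}.

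We need none of those four steps, because we give the same noise to two finite matrices and never take its limit. We do take from \citet{rrv} the view of the quadratic form as a discrete Laplacian plus a potential, which \citet{lr} also exploit in finite dimensions. The parameter $\nu$ is implicit in the scaling used by \citet{rrv}. That a small corner of a tridiagonal model determines its top eigenvalue was observed numerically \citep[Section 10]{er}, and truncation to a corner is a step in \citet{krv}. Finally, a whole Wishart matrix is close in total variation to a shifted and scaled GOE matrix when $n\gg p^3$ \citep{jl,bder}. We use total variation only for the variables in a corner, and this is why no such restriction appears.

\section{Further Remarks and Agenda}
Both tridiagonal models have two noise variables per row. In the first $\nu(\log\nu)^2$ rows or so, these variables are so nearly Gaussian that the two models can share them exactly. The matrices still differ, since they divide the noise differently between the diagonal and the off-diagonal. A slowly varying vector does not see this division. It therefore suffices to show that the top eigenvectors are concentrated in the first rows and vary slowly, which is a deterministic matter.

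\paragraph{Theorem~\ref{coupling} implies Theorem~\ref{main}.}
By (\ref{nu}), $N\to\infty$ as $p\to\infty$. Hence Theorem~\ref{coupling} and Fact~\ref{goe} in \textbf{A0} show that $\bigl((l_j-s^2)/(sN^{-1/6})\bigr)_{j\leq k}$ converges in law to ${\cal W}^{(k)}$. Moreover $\sigma_{np}\sim s\nu^{-1/3}\sim sN^{-1/6}\to\infty$, while $0\leq s^2-\mu_{np}\leq 2s/\sqrt n\leq4$. Slutsky's lemma concludes. \hfill$\square$

\section{Proof of Theorem~\ref{coupling}}
Set
$$
L=\log\nu\;,\qquad m=\lceil\nu L^2\rceil\;,\qquad M=2m\;.
$$
Throughout, $p$ (and so $\nu$) is large. All thresholds and implied constants depend on $k$ only.

\paragraph{Preliminaries}
Take the variables $a_i,b_i,g_i,h_i$ and the tridiagonal matrices $S$ and $H$ of Fact~\ref{models} in \textbf{A1}. Thus $S$ represents $X'X$ and $H$ represents $G_N$. Put $J=(S-(n+p)\,\mathrm{Id})/s$. By (\ref{nu}),
\begin{equation}\label{shift}
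\lambda_j(J)-2\nu=(l_j-s^2)/s\;.
\end{equation}
Center each random entry at its mode:
$$
\alpha_i=a_i-\sqrt{n-i}\;,\quad \beta_i=b_i-\sqrt{p-i-1}\;,\qquad
\tilde\alpha_i=g_i/2\;,\quad \tilde\beta_i=h_i-\sqrt{N-i-1}\;.
$$
Each $\tilde\alpha_i$ is $\cN(0,1/2)$. The other variables have the form $\chi_{r+1}-\sqrt r$, with $r\geq\nu^2/2$ when $i\leq M$. By Lemma~\ref{chi} in \textbf{A2}, the vectors $(\alpha_i,\beta_i)_{i\leq M}$ and $(\tilde\alpha_i,\tilde\beta_i)_{i\leq M}$ are both within total variation distance $\gO(\sqrt M/\nu)$ of a vector of $2M$ independent $\cN(0,1/2)$ variables. Couple these two vectors maximally, and draw all the remaining variables independently. Consider the event
\begin{equation}\label{event}
(\alpha_i,\beta_i)=(\tilde\alpha_i,\tilde\beta_i)\ \text{ for } i\leq M\;,\qquad
|\alpha_i|,|\beta_i|,|\tilde\alpha_i|,|\tilde\beta_i|\leq L\ \text{ whenever defined}\;.
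\end{equation}
By the density bound in Lemma~\ref{chi}, it fails with probability
$$
\gO\bigl(\sqrt M/\nu+p\,\me^{-L^2/2}\bigr)=\gO(p^{-1/4}\log p)\;.
$$
We work on the event (\ref{event}) from now on; no more probability is needed.

We identify $\R^M$ with the vectors that vanish beyond coordinate $M$. For a unit vector $x\in\R^M$, set $x_0=x_{M+1}=0$ and
$$
D(x)=\Bigl(\sum_{i=0}^M(x_{i+1}-x_i)^2\Bigr)^{1/2},\qquad
Q(x)=2\nu-\nu D(x)^2+\sum_{i=1}^Mv_ix_i^2\;,
$$
where $v_i=2\alpha_i+2\beta_i-i/\nu$. Note that $D(x)\leq2$ and $|v_i|\leq4L+i/\nu=\gO(L^2)$. Expanding $D(x)^2$ gives the first relation below. The second, valid for any real weights $w_i$, is the Cauchy-Schwarz inequality:
\begin{equation}\label{move}
2\sum_{i=1}^Mx_ix_{i+1}=2-D(x)^2\;,\qquad
\Bigl|\sum_{i=1}^Mw_ix_ix_{i\pm1}-\sum_{i=1}^Mw_ix_i^2\Bigr|\leq D(x)\max_{i\leq M}|w_i|\;.
\end{equation}

\subsection{A deterministic comparison}
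Let $T$ be a symmetric tridiagonal matrix with entries $d_i=T_{ii}$ and $c_i=T_{i,i+1}$; entries outside the matrix are read as $0$. We shall check that $H$ and $J$ satisfy the following conditions.
\begin{itemize}
\item[(C1)] The size of $T$ lies in $(M,4\nu^2]$, its entries are $\gO(\nu)$, and $c_i\geq0$.
\item[(C2)] In every row $i>m$, we have $c_{i-1}+d_i+c_i\leq2\nu-L^2/5$.
\item[(C3)] For all unit vectors $x\in\R^M$, we have $x'Tx=Q(x)+\gO(L^2D(x)+L^4/\nu)$.
\end{itemize}

\begin{lemma}\label{det}
If $T$ and $\tilde T$ satisfy {\rm (C1)--(C3)}, then $\lambda_j(T)-\lambda_j(\tilde T)=\gO(L^3/\sqrt\nu)$ for $j\leq k$.
\end{lemma}

\noindent\textbf{Proof.}
\emph{A rough lower bound.} Let $K=\lfloor\nu/j\rfloor$. The vectors that are constant on each of the first $j$ blocks of $K$ coordinates, and zero afterwards, form a space of dimension $j$. A unit vector $x$ in this space has $D(x)^2\leq4/K$, and $v_i\geq-4L-1$ on its support. So (C3) gives $x'Tx\geq2\nu-4L-\gO(1)$. By the min-max principle,
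\begin{equation}\label{rough}
\lambda_j(T)\geq2\nu-5L\;.
\end{equation}

\emph{The top eigenvectors are concentrated in $\R^M$.} Let $Tu=\lambda u$, with $\|u\|=1$ and $\lambda\geq2\nu-5L$, and put $t_i=\max_{r\geq i}|u_r|$. Given a row $i>m$, choose $r\geq i$ with $|u_r|=t_i$. By (C2), $\lambda-d_r\geq c_{r-1}+c_r+1$. Hence
$$
(c_{r-1}+c_r+1)\,t_i\leq|(\lambda-d_r)u_r|=|c_{r-1}u_{r-1}+c_ru_{r+1}|\leq(c_{r-1}+c_r)\,t_{i-1}\;.
$$
By (C1), it follows that $t_i\leq(1-\kappa/\nu)\,t_{i-1}$ for a constant $\kappa>0$. Iterating from $m$ to $M=2m$ gives $t_M\leq\me^{-\kappa L^2}$. The part of $u$ beyond coordinate $M$ thus has norm at most $2\nu\,\me^{-\kappa L^2}=\gO(\nu^{-2})$.

By (\ref{rough}), this applies to orthonormal eigenvectors for $\lambda_1(T),\ldots,\lambda_j(T)$. Projecting their span onto $\R^M$ therefore yields a space $V$ of dimension $j$, in which every unit vector is within $\gO(\nu^{-2})$ of a unit vector of the span. Since $\|T\|=\gO(\nu)$,
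\begin{equation}\label{trial}
x'Tx\geq\lambda_j(T)-\gO(1/\nu)\qquad\text{for all unit vectors }x\in V\;.
\end{equation}

\emph{They vary slowly.} For a unit vector $x\in V$, combining (\ref{rough}), (\ref{trial}) and (C3) gives
$$
2\nu-6L\leq x'Tx\leq2\nu-\nu D(x)^2+\gO(L^2)\;,
$$
so $D(x)=\gO(L/\sqrt\nu)$. Now apply (C3) to both matrices:
$$
x'\tilde Tx=x'Tx+\gO(L^3/\sqrt\nu)\geq\lambda_j(T)-\gO(L^3/\sqrt\nu)\;.
$$
The min-max principle yields $\lambda_j(\tilde T)\geq\lambda_j(T)-\gO(L^3/\sqrt\nu)$. Exchanging $T$ and $\tilde T$ completes the proof. \hfill$\square$

\subsection{The GOE matrix}
The matrix $H$ has $d_i=g_i$ and $c_i=h_i$, so (C1) is immediate from (\ref{event}). For $i>m$, both $h_{i-1}$ and $h_i$ are at most $\sqrt{\nu^2-m}+L\leq\nu-L^2/2+L$. As $g_i\leq2L$, we get (C2).

For $i\leq M$ we have $g_i=2\alpha_i$. Expanding the square root, with $N=\nu^2+\gO(1)$, gives
$$
h_i=\nu+\beta_i-\frac{i}{2\nu}+\gO(L^4/\nu)\;.
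$$
Insert these values in $x'Hx=\sum g_ix_i^2+2\sum h_ix_ix_{i+1}$. Then (\ref{move}), with the weights $w_i=2\beta_i-i/\nu=\gO(L^2)$, gives (C3).

\subsection{The Wishart matrix}
Write $a_i=\sqrt n+\xi_i$, $b_i=\sqrt p+\eta_i$ and $\theta=\sqrt n/s\in(0,1)$. The entries of $J$ are exactly
\begin{equation}\label{entries}
\begin{aligned}
d_i&=\frac{a_i^2+b_i^2-n-p}{s}=2\theta\xi_i+2(1-\theta)\eta_i+\frac{\xi_i^2+\eta_i^2}{s}\;,\\
c_i&=\frac{a_{i+1}b_i}{s}=\nu+(1-\theta)\xi_{i+1}+\theta\eta_i+\frac{\xi_{i+1}\eta_i}{s}\;.
\end{aligned}
\end{equation}
Since $|\xi_i|,|\eta_i|\leq L+\sqrt p$ and $s\geq\nu$, condition (C1) follows from (\ref{nu}).

Let $i>m$. Then $a_i,a_{i+1}\leq\sqrt n+L$, and $b_{i-1},b_i\leq\sqrt{p-m}+L\leq\sqrt p-L^2/4+L$. So the sum of row $i$ of $S$ satisfies
$$
a_i^2+b_i^2+a_ib_{i-1}+a_{i+1}b_i\leq(s-L^2/4+2L)^2\leq(s-L^2/5)^2\leq s^2-sL^2/5\;.
$$
Subtracting $n+p$ and dividing by $s$ gives (C2).

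For $i\leq M$, expanding the square roots gives
$$
\xi_i=\alpha_i-\frac{i}{2\sqrt n}+\gO(L^4/\nu)\;,\qquad
\eta_i=\beta_i-\frac{i}{2\sqrt p}+\gO(L^4/\nu)\;.
$$
Both are $\gO(L^2)$, so the quadratic terms in (\ref{entries}) are $\gO(L^4/\nu)$. Use (\ref{move}) to replace $\xi_ix_{i-1}x_i$ by $\xi_ix_i^2$ and $\eta_ix_ix_{i+1}$ by $\eta_ix_i^2$. The parameter $\theta$ drops out, leaving
$$
x'Jx=2\nu-\nu D(x)^2+2\sum_{i=1}^M(\xi_i+\eta_i)x_i^2+\gO(L^2D(x)+L^4/\nu)\;.
$$
Finally, $2(\xi_i+\eta_i)=v_i+\gO(L^4/\nu)$, because $1/\sqrt n+1/\sqrt p=1/\nu$. This is (C3).

\subsection{Conclusion}
Apply Lemma~\ref{det} to $J$ and $H$. With (\ref{shift}) and $\sqrt N=\nu+\gO(1/\nu)$, we obtain
$$
\frac{l_j-s^2}{s}=\lambda_j(H)-2\sqrt N+\gO(L^3/\sqrt\nu)\;,\qquad j\leq k\;.
$$
Multiplying by $N^{1/6}\leq\nu^{1/3}$ makes the error $\gO(L^3\nu^{-1/6})=\gO(p^{-1/12}(\log p)^3)$. This proves Theorem~\ref{coupling}. \hfill$\square$

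\section{Appendices}
\subsection*{A0: The Tracy-Widom law}
We normalize the GOE by $G_N=(Y+Y')/\sqrt2$, where $Y$ is an $N\times N$ matrix of independent $\cN(0,1)$ variables.

\begin{fact}\label{goe}
For each $k$, as $N\to\infty$ through even values, the vector $\bigl(N^{1/6}(\lambda_j(G_N)-2\sqrt N)\bigr)_{j\leq k}$ converges in law. The limit is denoted by ${\cal W}^{(k)}$. Its first marginal $W_1$ has distribution function
$$
F_1(t)=\exp\left(-\frac12\int_t^\infty\bigl[q(x)+(x-t)q(x)^2\bigr]\,dx\right),
$$
where $q''=xq+2q^3$ and $q(x)\sim\mathrm{Ai}(x)$ as $x\to\infty$.
\end{fact}

See \citet{tw96,tw05} and, for the joint law, \citet{sosh99}. The same ${\cal W}^{(k)}$ is the limit in \citet[Theorem 1 and Remark 6]{sosh02}, from which \citet{ek} takes his description by correlation functions. Parity matters only for quoting Fact~\ref{goe} in its classical form.

\subsection*{A1: Tridiagonal models}
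Here $\chi_r$ denotes the length of a standard Gaussian vector in $\R^r$. Successive Householder reflections give the following representations \citep{silv,trotter,de}.

\begin{fact}\label{models}
{\rm (i)} Let $n\geq p$. Let $a_i\sim\chi_{n-i+1}$ $(1\leq i\leq p)$ and $b_i\sim\chi_{p-i}$ $(1\leq i<p)$ be independent, and set $b_p=a_{p+1}=0$. Let $B$ be the $p\times p$ bidiagonal matrix with $B_{ii}=a_i$ and $B_{i,i+1}=b_i$. Then $S=BB'$ is tridiagonal, with
$$
S_{ii}=a_i^2+b_i^2\;,\qquad S_{i,i+1}=a_{i+1}b_i\;,
$$
and its spectrum has the same law as that of $X'X$.

{\rm (ii)} Let $g_i\sim\cN(0,2)$ $(1\leq i\leq N)$ and $h_i\sim\chi_{N-i}$ $(1\leq i<N)$ be independent. Let $H$ be the symmetric tridiagonal matrix with $H_{ii}=g_i$ and $H_{i,i+1}=h_i$. Its spectrum has the same law as that of $G_N$.
\end{fact}

\subsection*{A2: Gaussian approximation of $\chi$ variables}
\begin{lemma}\label{chi}
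For an integer $r\geq0$, let $f_r$ be the density of $\chi_{r+1}-\sqrt r$, and let $f$ be the $\cN(0,1/2)$ density. There is an absolute constant $C$ such that $f_r(t)\leq C\me^{-t^2/2}$ for all $r$ and $t$, and such that, for all $r_1,\ldots,r_d\geq1$,
$$
d_{\rm TV}\bigl(f_{r_1}\otimes\cdots\otimes f_{r_d},\,f^{\otimes d}\bigr)\leq C\Bigl(\sum_{i=1}^d\frac1{r_i}\Bigr)^{1/2}.
$$
\end{lemma}

\noindent\textbf{Proof.}
The bound on $f_0$ is clear, so let $r\geq1$. With norms taken in $L^2(\R)$, we have $\sqrt{f_r}=\phi_r/\|\phi_r\|$ and $\sqrt f=\phi/\|\phi\|$, where
$$
\phi_r(t)=\bigl(1+t/\sqrt r\bigr)_+^{r/2}\,\me^{-t\sqrt r/2-t^2/4}\;,\qquad\phi(t)=\me^{-t^2/2}\;.
$$
The inequality $1+y\leq\me^y$ gives $\phi_r(t)\leq\me^{-t^2/4}$. For $|t|\leq\sqrt r/2$, Taylor's formula gives $\log\phi_r(t)=-t^2/2+\gO(|t|^3/\sqrt r)$. In particular $\|\phi_r\|$ is bounded below, which proves the density bound. The same two estimates give
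$$
|\phi_r(t)-\phi(t)|\leq C\,\frac{|t|+|t|^3}{\sqrt r}\,\me^{-t^2/4}\qquad\text{for all }t\;.
$$
Indeed, for $|t|\leq\sqrt r/2$ use $|\me^y-\me^z|\leq|y-z|\max(\me^y,\me^z)$, and otherwise use $1\leq2|t|/\sqrt r$. Therefore
$$
\|\sqrt{f_r}-\sqrt f\|\leq2\|\phi_r-\phi\|/\|\phi\|=\gO(r^{-1/2})\;.
$$
The left side is the Hellinger distance. This distance bounds the total variation distance, and its square is subadditive over product measures. The second claim follows. \hfill$\square$

\end{document}
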